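\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\sA}{\mathscr A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\xx}{\boldsymbol x}
\newcommand{\yy}{\boldsymbol y}
\newcommand{\uu}{\boldsymbol u}
\newcommand{\wto}{\rightharpoonup^*}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Gamma-convergence of finite agent controls\\ to mean-field optimal control}
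\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fornasier, Lisini, Orrieri and Savar\'e on the $\Gamma$-convergence of deterministic $N$-agent control problems to a control problem for a continuity equation, and of the resulting convergence of minima and minimizers. Interactions are merely continuous and no regularity is required of the controls. The recovery sequence is obtained by truncating the curves of the superposition principle and drawing independent samples. One convexity inequality controls its cost, and prescribed initial data are reached by translating the samples. We also show that the original statement is false for general continuous running costs. We prove it under a mild condition on the running cost, satisfied by all the examples of the original paper, and we characterize exactly what remains of the $\Gamma$-$\limsup$ inequality without it.
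\end{abstract}

\noindent\textbf{Keywords}: finite agent optimal control, mean-field optimal control, $\Gamma$-convergence, superposition principle, law of large numbers

\section{Introduction}

Flocks, crowds and teams of robots are commonly modelled as large systems of identical interacting agents. When the interaction alone does not produce a desired behaviour, a central planner may steer the agents at a cost. This leads to the system
\begin{equation}\label{eq:state}
\dot x_i(t)=F^N(x_i(t),\mu^N_t)+u_i(t),\quad i=1,\dots,N,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{x_j(t)},
\end{equation}
and to the minimization of
\begin{equation}\label{eq:EN}
\cE^N(\xx,\uu)=\frac1T\int_0^T\frac1N\sum_{i=1}^N\Big(L^N(x_i(t),\mu_t^N)+\psi(u_i(t))\Big)\dd t,
\end{equation}
where $\psi$ is convex and superlinear. For large $N$ one would like to work instead with the distribution $\mu_t$ of the agents. Formally it solves
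\begin{equation}\label{eq:vlasov0}
\partial_t\mu_t+\nabla\cdot\big((F(x,\mu_t)+v(t,x))\mu_t\big)=0,
\end{equation}
and the control measure $\nu=v\mu$ has cost
\begin{equation}\label{eq:E0}
\cE(\mu,\nu)=\frac1T\int_0^T\int_{\R^d}\Big(L(x,\mu_t)+\psi(v(t,x))\Big)\dd\mu_t(x)\dd t.
\end{equation}
This passage to the limit is the subject of the paper \cite{FLOS} by Fornasier, Lisini, Orrieri and Savar\'e. Under the assumptions of Section~\ref{sec:main}, including condition \eqref{eq:L}, and for controls with values in $\R^d$, the result reads as follows.

\begin{theorem}\label{thm:intro}
Suppose that the initial positions lie in a fixed compact set and that their empirical measures converge weakly to $\mu_0$. Then the minimum of \eqref{eq:EN} subject to \eqref{eq:state} tends to the minimum of \eqref{eq:E0} subject to \eqref{eq:vlasov0} with initial datum $\mu_0$. Every weak accumulation point of the state and control measures of finite agent minimizers is a minimizer of the limit problem.
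\end{theorem}

A limit theory for Lipschitz feedback controls was developed by Fornasier and Solombrino \cite{FS}, and one for stochastic systems by Lacker \cite{Lacker}. In \cite{FLOS} the controls are arbitrary and $F^N,F$ are only continuous, so that neither state equation has unique solutions. Related $\Gamma$-convergence theorems were later proved for other models \cite{AAMS,AMS}. Cavagnari, Lisini, Orrieri and Savar\'e \cite{CLOS} treat general controlled dynamics, assuming a Lipschitz vector field, a compact control set and a cost of polynomial growth.

The difficulty in \cite{FLOS} is the $\Gamma$-$\limsup$ inequality. The superposition principle represents $\mu$ by a measure on curves, which must then be discretized without increasing the cost in the limit. This is done there in six steps, using Lusin's theorem, the uniform tightness of weighted measures on curves and Visintin's strong convergence theorem. Auxiliary doubling functions and moment estimates for \eqref{eq:vlasov0} are also needed, and prescribed initial data require an initial time layer.

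Our proof starts from the same representation and needs none of these tools. It has two steps.
\begin{itemize}
\item \emph{Truncation.} Curves that leave a large ball are replaced by bounded ones. The cost converges by dominated convergence.
\item \emph{Sampling.} The agents follow independent samples of the bounded curves. The law of large numbers applies to every integrable function, so the control cost need not depend continuously on the curve. The error caused by replacing $F$ with $F^N$ is handled by the pointwise inequality \eqref{eq:key}.
\end{itemize}
Translating each sample by a constant vector leaves its velocity unchanged. Hence the second step also takes care of prescribed initial data.

Several ingredients are borrowed. The use of superposition, and the idea of keeping the curves fixed while the control absorbs $F-F^N$, come from \cite{FLOS}. Our random trajectories are the Lagrangian formulation of \cite{CLOS}. Comparison with independent copies is classical in propagation of chaos \cite{Sznitman,Lacker}. Yu, You and Pei \cite{YYP} sample from a law on paths for non-interacting Lipschitz dynamics on compact sets. Recovery sequences on path space with prescribed end points appear in \cite{Schmidt,GK}. Inequality \eqref{eq:key} is a variant of one of Brezis and Lieb \cite{BL}.

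Our statements depart from those of \cite{FLOS} in two places, and in both the original statement is false. (We refer throughout to the arXiv version.)
\begin{itemize}
\item In \cite{FLOS} the limit running cost $L\ge0$ is only assumed continuous. In that generality the $\Gamma$-$\limsup$ inequality and Theorem~\ref{thm:intro} fail, even for $F=0$, $L^N=L$ and $\mu_0=\delta_0$ (Example~\ref{ex:gap}). Step~6 of the proof in \cite{FLOS} uses a bound of the form $L^N\le L+C$ along all curves, which does not follow from the hypotheses. We replace it by the condition \eqref{eq:L} on $L$ alone. Remark~\ref{rem:sharp} gives the necessary and sufficient condition for the $\Gamma$-$\limsup$ inequality.
\item In \cite[Theorem 3.3(2)]{FLOS} the convergence of the minimum values has to be added to the hypotheses (Example~\ref{ex:initial}). In the setting of Theorem~\ref{thm:intro} it is automatic.
\end{itemize}
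Everything else is proved in the original generality, and no result of \cite{FLOS} is used.

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:main} contains the assumptions, the main results and the examples. Sections~\ref{sec:finite} and \ref{sec:moments} give the elementary estimates for $N$ agents, and Section~\ref{sec:proofs} contains the proofs of the main theorems.

\section{Notation and preliminary results}\label{sec:prelim}

Let $\lambda$ be the normalized Lebesgue measure on $[0,T]$, and let $\|\cdot\|$ be the supremum norm of $\Gamma=C([0,T];\R^d)$. Averages over the agents are written $\av{a_i}=\frac1N\sum_{i=1}^Na_i$. The constant $C$ may change from line to line. We use Gronwall's lemma in the form
\begin{equation}\label{eq:gronwall}
|\dot\gamma|\le M(1+|\gamma|)+|u|\ \text{ a.e.}\quad\Longrightarrow\quad
\|\gamma\|\le C_{M,T}\Big(1+|\gamma(0)|+\int|u|\dd\lambda\Big).
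\end{equation}

\subsection{Probability measures and the transport distance}

We denote by $\cP_1$ the space of probability measures on $\R^d$ with finite first moment, with the Wasserstein distance $W_1$. For $\xx\in(\R^d)^N$ we put $\mu[\xx]=\av{\delta_{x_i}}$, and $\cP^N\subset\cP_1$ is the set of these measures. A curve $\mu\in C([0,T];\cP_1)$ defines the probability measure $\tilde\mu=\int\delta_t\otimes\mu_t\dd\lambda(t)$ on $[0,T]\times\R^d$. We recall four facts.
\begin{itemize}
\item[(P1)] $W_1(\mu[\xx],\mu[\yy])$ is the minimum of $\av{|x_i-y_{\tau(i)}|}$ over all permutations $\tau$ \cite[Theorem 6.0.1]{AGS}.
\item[(P2)] A set $\cK\subset\cP_1$ is relatively compact if and only if $\sup_{\rho\in\cK}\int(|x|-R)_+\dd\rho\to0$ as $R\to\infty$ \cite[Proposition 7.1.5]{AGS}.
\item[(P3)] On a bounded, complete and separable metric space, $W_1$ metrizes the weak convergence of probability measures \cite[Theorem 6.9]{Villani}.
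\item[(P4)] The averages of independent copies of an integrable random variable converge almost surely to its mean. The empirical measures of independent copies of a random element of a separable metric space almost surely converge weakly to its law \cite[Theorems 8.3.5 and 11.4.1]{Dudley}.
\end{itemize}

\begin{definition}
Continuous maps $G^N:\R^d\times\cP^N\to\R^m$ \emph{$\cP_1$-converge} to a continuous map $G:\R^d\times\cP_1\to\R^m$ if $G^{N_k}(\cdot,\rho_k)\to G(\cdot,\rho)$ uniformly on compact sets whenever $N_k\to\infty$, $\rho_k\in\cP^{N_k}$ and $\rho_k\to\rho$ in $\cP_1$.
\end{definition}

By (P1), continuous maps on $\R^d\times\cP^N$ are the same as the continuous symmetric maps on $\R^d\times(\R^d)^N$ used in \cite{FLOS}.

\begin{lemma}\label{lem:unif}
Let $G^N$ $\cP_1$-converge to $G$, and let $\mu^N\to\mu$ in $C([0,T];\cP_1)$ with $\mu^N_t\in\cP^N$. Then $G^N(x,\mu^N_t)\to G(x,\mu_t)$ uniformly on compact subsets of $[0,T]\times\R^d$, and
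\begin{equation}\label{eq:unif}
\int\chi\,G^N(x,\mu^N_t)\dd\tilde\mu^N\to\int\chi\,G(x,\mu_t)\dd\tilde\mu\qquad\text{for all }\chi\in C_c([0,T]\times\R^d).
\end{equation}
\end{lemma}

\begin{proof}
Let $N_k\to\infty$, $t_k\to t$, and let $(x_k)$ be bounded. Since $\mu^{N_k}_{t_k}\to\mu_t$, both $G^{N_k}(x_k,\mu^{N_k}_{t_k})$ and $G(x_k,\mu_{t_k})$ differ from $G(x_k,\mu_t)$ by $o(1)$. This proves the first claim. The second follows because $\tilde\mu^N\to\tilde\mu$ weakly.
\end{proof}

\subsection{Doubling and moderated convex functions}

Let $\phi:[0,\infty)\to[0,\infty)$ be convex and superlinear, with $\phi(0)=0$ and $\phi(2r)\le C(1+\phi(r))$. Let $U$ be a subspace of $\R^d$. A convex function $\psi:U\to[0,\infty)$ with $\psi(0)=0$ is \emph{moderated} by $\phi$ if
\[
\phi(|u|)-1\le\psi(u)\le C(1+\phi(|u|))\qquad\text{for all }u\in U.
\]
(In \cite{FLOS}, $\phi$ is also strictly convex and $C^1$; we do not need this.) By superlinearity, for every $\eps>0$ there is $C_\eps$ such that
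\begin{equation}\label{eq:super}
|u|\le\eps\psi(u)+C_\eps\qquad\text{for all }u\in U.
\end{equation}
Since $\phi$ is nondecreasing and $1+r+s\le3\max\{1,r,s\}$, iterating the doubling inequality gives, for every $c>0$,
\begin{equation}\label{eq:doubling}
\phi\big(c(1+r+s)\big)\le C(c)\big(1+\phi(r)+\phi(s)\big)\qquad\text{for all }r,s\ge0.
\end{equation}

\begin{lemma}
There is a constant $C$ such that for all $u,e\in U$ and $0<\delta\le1$
\begin{equation}\label{eq:key}
\psi(u+e)\le\psi(u)+C\delta\big(1+\psi(u)+\phi(|e|/\delta)\big).
\end{equation}
\end{lemma}

\begin{proof}
By convexity, $\psi(u+e)\le(1-\delta)\psi(u)+\delta\psi(u+e/\delta)$. By moderation and \eqref{eq:doubling}, $\psi(u+e/\delta)\le C(1+\psi(u)+\phi(|e|/\delta))$.
\end{proof}

\subsection{Convex functionals on measures}

Let $\cM$ be the space of finite $U$-valued measures on $[0,T]\times\R^d$, with the weak$^*$ topology of the dual of $C_0([0,T]\times\R^d;U)$. For $\nu\in\cM$ and a probability measure $m$ on $[0,T]\times\R^d$, set $\Psi(\nu|m)=\int\psi(v)\dd m$ if $\nu=vm$, and $\Psi(\nu|m)=+\infty$ if $\nu\not\ll m$. The following is \cite[Theorem 2.34]{AFP}, applied to the measures extended by zero to $\R^{1+d}$.

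\begin{theorem}\label{thm:lsc}
If $m_n\to m$ weakly and $\nu_n\wto\nu$, then $\Psi(\nu|m)\le\liminf_n\Psi(\nu_n|m_n)$.
\end{theorem}

\section{The optimal control problem and main results}\label{sec:main}

\paragraph{Cost functional.}
We fix $U$, $\phi$ and $\psi$ as above, and continuous functions $L^N:\R^d\times\cP^N\to[0,\infty)$ that $\cP_1$-converge to a continuous function $L:\R^d\times\cP_1\to[0,\infty)$. For $\xx\in AC([0,T];(\R^d)^N)$ and $\uu\in L^1(0,T;U^N)$ the cost $\cE^N(\xx,\uu)$ is given by \eqref{eq:EN}. For $\mu\in AC([0,T];\cP_1)$ and $\nu\in\cM$ we set
\[
\cE(\mu,\nu)=\int L(x,\mu_t)\dd\tilde\mu(t,x)+\Psi(\nu|\tilde\mu).
\]

\paragraph{The state equations.}
The continuous fields $F^N:\R^d\times\cP^N\to\R^d$ $\cP_1$-converge to a continuous field $F:\R^d\times\cP_1\to\R^d$. For some $A\ge0$ and all admissible arguments,
\begin{gather}
|F^N(x,\rho)|,\ |F(x,\rho)|\le A\Big(1+|x|+\int|y|\dd\rho(y)\Big),\label{eq:growth}\\
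F^N(x,\rho)-F(x,\sigma)\in U.\label{eq:compat}
\end{gather}
By subtraction, \eqref{eq:compat} also gives $F(x,\rho)-F(x,\sigma)\in U$ for all $\rho,\sigma\in\cP_1$.

Let $\sA^N$ be the set of pairs $(\xx,\uu)$ of finite cost that solve \eqref{eq:state}. With a pair $(\xx,\uu)$ we associate the curve $\mu[\xx]_t=\mu[\xx(t)]$ and the measure $\nu[\xx,\uu]\in\cM$ defined by
\[
\int\xi\cdot\mathrm d\nu[\xx,\uu]=\int\av{\xi(t,x_i(t))\cdot u_i(t)}\dd\lambda(t).
\]
Let $\sA$ be the set of pairs $(\mu,\nu)$ of finite cost that solve the continuity equation
\begin{equation}\label{eq:vlasov}
\int\big(\partial_t\zeta+\nabla\zeta\cdot F(x,\mu_t)\big)\dd\tilde\mu+\int\nabla\zeta\cdot\mathrm d\nu=0\qquad\text{for all }\zeta\in C_c^\infty((0,T)\times\R^d).
\end{equation}
The subsets with a given initial datum are denoted by $\sA^N(\xx_0)$ and $\sA(\mu_0)$.

\paragraph{The minimum problems.}
We put
\[
V^N(\xx_0)=\inf_{\sA^N(\xx_0)}\cE^N,\qquad V(\mu_0)=\inf_{\sA(\mu_0)}\cE,
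\]
and denote the sets of minimizers by $P^N(\xx_0)$ and $P(\mu_0)$.

\paragraph{Main results.}
The assumptions made so far are those of \cite{FLOS}, and they remain in force throughout. Where indicated, we also require that for every compact set $\cK\subset\cP_1$ there is $C_\cK$ such that
\begin{equation}\tag{L}\label{eq:L}
L(x,\rho)\le C_\cK\big(1+\phi(|x|)+L(x,\sigma)\big)\qquad\text{for all }x\in\R^d,\ \rho,\sigma\in\cK.
\end{equation}

\begin{theorem}[Compactness]\label{thm:compact}
Let $(\xx^N,\uu^N)\in\sA^N$ have bounded costs, and let $\mu[\xx^N(0)]\to\mu_0$ in $\cP_1$. Then, along a subsequence,
\begin{equation}\label{eq:conv}
\mu[\xx^N]\to\mu\ \text{ in }C([0,T];\cP_1),\qquad\nu[\xx^N,\uu^N]\wto\nu\ \text{ in }\cM,
\end{equation}
where $\mu\in AC([0,T];\cP_1)$ starts from $\mu_0$ and $(\mu,\nu)$ solves \eqref{eq:vlasov}.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}\leavevmode
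\begin{itemize}
\item \textbf{$\Gamma$-$\liminf$ inequality.} If pairs $(\xx^N,\uu^N)$, not necessarily solving \eqref{eq:state}, satisfy \eqref{eq:conv}, then $\liminf_N\cE^N(\xx^N,\uu^N)\ge\cE(\mu,\nu)$.
\item \textbf{$\Gamma$-$\limsup$ inequality.} Assume \eqref{eq:L}. Let $(\mu,\nu)\in\sA$ with $\int\phi(|x|)\dd\mu_0<\infty$. Then there are $(\xx^N,\uu^N)\in\sA^N$, with $x^N_i(0)\in\supp\mu_0$ for all $i$, that satisfy \eqref{eq:conv},
\begin{equation}\label{eq:moment}
\av{\phi(|x^N_i(0)|)}\to\int\phi(|x|)\dd\mu_0,
\end{equation}
and $\limsup_N\cE^N(\xx^N,\uu^N)\le\cE(\mu,\nu)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence of minima]\label{thm:minima}
Assume \eqref{eq:L}. Let $\mu_0\in\cP_1$ satisfy $\int\phi(|x|)\dd\mu_0<\infty$ and $\sA(\mu_0)\ne\emptyset$.
\begin{enumerate}
\item There are initial data $\xx^N_0$ satisfying \eqref{eq:moment} and
\begin{equation}\label{eq:prepared}
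\mu[\xx_0^N]\to\mu_0\ \text{ in }\cP_1,\qquad V^N(\xx_0^N)\to V(\mu_0).
\end{equation}
\item If \eqref{eq:prepared} holds and $(\xx^N,\uu^N)\in P^N(\xx^N_0)$, then the set of limit points in the sense of \eqref{eq:conv} is nonempty and contained in $P(\mu_0)$. In particular $P(\mu_0)\ne\emptyset$.
\item If $U=\R^d$, then \eqref{eq:moment} and \eqref{eq:prepared} hold for all initial data whose components lie in a fixed compact set and whose empirical measures converge weakly to $\mu_0$.
\end{enumerate}
\end{theorem}

\subsection{Examples}

Condition \eqref{eq:L} holds if $L$ does not depend on the measure, whatever its growth. It also holds if $L(x,\rho)\le C_\cK(1+\phi(|x|))$ for $\rho$ in each compact set $\cK$, and it is stable under sums. The running costs considered in \cite{FLOS} are the variances $L(x,\rho)=|Q(x-\int y\dd\rho)|^2$, where $Q$ is the identity or the projection onto the velocity variables. They satisfy \eqref{eq:L} for every $\phi$, because $L(x,\rho)\le2L(x,\sigma)+2W_1(\rho,\sigma)^2$.

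The next two examples justify our changes to the statements. They are not used in the proofs.

\begin{example}[Continuity of $L$ is not enough]\label{ex:gap}
Let $d=T=1$, $U=\R$, $\psi(u)=u^2$, $\phi(r)=r^2$ and $F^N=F=0$. Let $Z$ be a standard Gaussian variable with law $g$. Put $\chi_0=1$ and $\chi_k(x)=\min\{1,(|x|-k)_+\}$ for $k\ge1$. The functions
\[
c_k(\rho)=\max\Big\{\int\chi_k\dd\rho,\int\chi_k\dd g\Big\}>0,\qquad b_k(\rho)=\frac1{c_k(\rho)}\int\chi_k\dd\rho\in[0,1]
\]
are continuous on $\cP_1$, and $b_0=1$. Define
\[
L(x,\rho)=5\sum_{k\ge0}\frac{\chi_k(x)}{c_k(\rho)}\,\big(1-b_{k+1}(\rho)\big)\prod_{0\le j<k}b_j(\rho).
\]
The sum is locally finite in $x$, so $L$ is continuous and nonnegative. Its restrictions $L^N$ to $\R\times\cP^N$ therefore $\cP_1$-converge to $L$. After integration the sum telescopes:
\[
\int L(x,\rho)\dd\rho(x)=5\Big(1-\prod_{j\ge0}b_j(\rho)\Big).
\]
This quantity is always at most $5$. It equals $5$ if $\rho$ has compact support, and $0$ if $\rho=g$. In particular $\cE^N\ge5$ for every $N$ and every pair $(\xx,\uu)$.

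Now let $\mu_t$ be the law of $\min\{2t,1\}Z$. It starts from $\delta_0$ and is driven by $v(t,x)=x/t$ for $0<t<1/2$ and by $v=0$ afterwards. Its control cost is $2$ and its running cost is at most $5/2$. Hence $V(\delta_0)\le\cE(\mu,v\tilde\mu)\le9/2$. This pair has no recovery sequence, and $V^N(\xx_0^N)$ does not converge to $V(\delta_0)$ for any choice of $\xx_0^N$.
\end{example}

\begin{example}[Both conditions in \eqref{eq:prepared} are needed in Theorem~\ref{thm:minima}(2)]\label{ex:initial}
Let $d=1$, $U=\{0\}$, $F^N=F=2\sqrt{|x|}$ and $L^N=L=|x|$. The initial data $x^N_{0,i}=1/N$ have empirical measures converging to $\delta_0$. The only admissible trajectory is $x_i^N(t)=(t+N^{-1/2})^2$. Its limit $\delta_{t^2}$ has positive cost, while the stationary solution $\delta_0$ has cost zero.
\end{example}

\section{The finite dimensional problem}\label{sec:finite}

\begin{lemma}\label{lem:apriori}
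Let $(\xx,\uu)\in\sA^N$ satisfy $\av{|x_i(0)|}\le S$ and $\cE^N(\xx,\uu)\le S$. There are constants $M,C$, depending on $S$ but not on $N$ or on the pair, such that
\[
\av{|x_i(t)|}\le C,\qquad|\dot x_i|\le M(1+|x_i|)+|u_i|,\qquad\|x_i\|\le C\Big(1+|x_i(0)|+\int|u_i|\dd\lambda\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, the function $m(t)=\av{|x_i(t)|}$ satisfies $|\dot m|\le A(1+2m)+\av{|u_i|}$. By \eqref{eq:super}, $\int\av{|u_i|}\dd\lambda\le S+C_1$. So \eqref{eq:gronwall} gives the first bound. The second then follows from \eqref{eq:growth}, and the third from \eqref{eq:gronwall}.
\end{proof}

\begin{proposition}\label{prop:exist}
$P^N(\xx_0)$ is nonempty for every $\xx_0\in(\R^d)^N$.
\end{proposition}

\begin{proof}
Peano's theorem and \eqref{eq:growth} give a global solution with $\uu=0$, so $\sA^N(\xx_0)\neq\emptyset$. Along a minimizing sequence the controls are equi-integrable by \eqref{eq:super}. The trajectories are then bounded and equicontinuous by Lemma~\ref{lem:apriori}. For a subsequence, the controls converge weakly in $L^1$ and the trajectories converge uniformly. The integral form of \eqref{eq:state} and the running cost pass to the limit. The control cost is convex and, by Fatou's lemma, lower semicontinuous in $L^1$, hence weakly lower semicontinuous.
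\end{proof}

\section{Moment estimates}\label{sec:moments}

Compactness requires only the following consequence of Lemma~\ref{lem:apriori}.

\begin{lemma}\label{lem:tails}
In the setting of Lemma~\ref{lem:apriori} let $\mu=\mu[\xx]$. For every $\eps>0$ there is $D_\eps$, independent of $N$ and of the pair, such that
\begin{align}
\sum_jW_1(\mu_{s_j},\mu_{t_j})&\le\eps+D_\eps\sum_j(t_j-s_j),\label{eq:equi}\\
\int(|x|-R)_+\dd\mu_t&\le\eps+\int(C|x|+D_\eps-R)_+\dd\mu_0\label{eq:tail}
\end{align}
for all finite families of disjoint intervals $(s_j,t_j)\subset[0,T]$, all $t\in[0,T]$ and all $R>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:apriori} and \eqref{eq:super} give
\[
\av{|\dot x_i|}\le M(1+C)+C_\eps+\eps\av{\psi(u_i)},\qquad
|x_i(t)|\le C|x_i(0)|+C(1+C_\eps)+C\eps\int\psi(u_i)\dd\lambda.
\]
Integrate the first inequality over the intervals and use (P1). In the second, subtract $R$, take positive parts and average over $i$. Since $\int\av{\psi(u_i)}\dd\lambda\le S$, the claims follow after renaming $\eps$.
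\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{The superposition principle}

As in \cite{FLOS}, we use the following theorem \cite[Theorem 3.4]{AC}.

\begin{theorem}\label{thm:superposition}
Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures solving $\partial_t\mu_t+\nabla\cdot(b\mu_t)=0$, where $b$ is Borel and $\int|b|\dd\tilde\mu<\infty$. Then there is a probability measure $\pi$ on $\Gamma$, concentrated on absolutely continuous solutions of $\dot\gamma=b(t,\gamma)$, under which $\gamma(t)$ has law $\mu_t$ for every $t$.
\end{theorem}

\begin{definition}
A \emph{random trajectory} on a probability space $\Omega$ is a pair of jointly measurable maps $X:[0,T]\times\Omega\to\R^d$ and $u:[0,T]\times\Omega\to U$ with the following properties. We have $\E\|X\|<\infty$. For every $\omega$ the curve $X(\cdot,\omega)$ is absolutely continuous, $\int\psi(u(\cdot,\omega))\dd\lambda<\infty$, and
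\[
\dot X(t)=F(X(t),\mu_t)+u(t)\quad\text{for a.e.\ }t,\qquad\text{where $\mu_t$ is the law of $X(t)$}.
\]
Finally, the cost
\[
J(X,u)=\E\int\big(L(X(t),\mu_t)+\psi(u(t))\big)\dd\lambda(t)
\]
is finite. We say that $(X,u)$ \emph{induces} the curve $\mu\in C([0,T];\cP_1)$ and the measure $\nu\in\cM$ given by $\int\xi\cdot\mathrm d\nu=\E\int\xi(t,X(t))\cdot u(t)\dd\lambda(t)$. It is \emph{bounded} if $\sup_\omega\|X(\cdot,\omega)\|<\infty$.
\end{definition}

\begin{lemma}\label{lem:lift}
Every $(\mu,\nu)\in\sA$ with $\int\phi(|x|)\dd\mu_0<\infty$ is induced by a random trajectory such that $J(X,u)=\cE(\mu,\nu)$, $X(0)\in\supp\mu_0$ everywhere, and $\E\phi(\|X\|)<\infty$.
\end{lemma}

\begin{proof}
Write $\nu=v\tilde\mu$ with $v$ Borel and $U$-valued. The first moments of $\mu_t$ are bounded, so $|F(x,\mu_t)|\le M(1+|x|)$ for some $M$. Theorem~\ref{thm:superposition} thus applies to $b=F(x,\mu_t)+v$. On $(\Gamma,\pi)$ put $X(t)=\gamma(t)$ and $u(t)=v(t,\gamma(t))$. By Fubini's theorem this pair induces $(\mu,\nu)$ and has cost $\cE(\mu,\nu)$. The required pathwise properties hold after discarding a null set. By \eqref{eq:gronwall}, \eqref{eq:doubling} and Jensen's inequality,
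\[
\phi(\|X\|)\le C\Big(1+\phi(|X(0)|)+\int\psi(u)\dd\lambda\Big),
\]
and the right-hand side is integrable. In particular $\E\|X\|<\infty$.
\end{proof}

\subsection{$\Gamma$-convergence}

We first reduce to bounded trajectories. This is the only place where \eqref{eq:L} is used.

\begin{proposition}[Truncation]\label{prop:trunc}
Assume \eqref{eq:L}, and let $(\mu,\nu)\in\sA$ with $\int\phi(|x|)\dd\mu_0<\infty$. There are bounded random trajectories $(X^k,u^k)$ with $X^k(0)\in\supp\mu_0$, inducing pairs $(\mu^k,\nu^k)$, such that
\begin{equation}\label{eq:approx}
\begin{gathered}
\mu^k\to\mu\ \text{ in }C([0,T];\cP_1),\qquad\nu^k\wto\nu,\\
\int\phi(|x|)\dd\mu_0^k\to\int\phi(|x|)\dd\mu_0,\qquad J(X^k,u^k)\to\cE(\mu,\nu).
\end{gathered}
\end{equation}
If $U=\R^d$ and $\mu_0$ has compact support, one can arrange that $\mu_0^k=\mu_0$.
\end{proposition}

\begin{proof}
Take $(X,u)$ from Lemma~\ref{lem:lift}. We choose a substitute $(Y,w)$ for the curves that go too far. In general, fix $\omega_*\in\Omega$ and let $(Y,w)=(X(\cdot,\omega_*),u(\cdot,\omega_*))$. For the last assertion, let instead $Y(t)=X(0)$ and $w(t)=-F(X(0),\mu_t)$. In both cases $w$ is $U$-valued, $\dot Y=F(Y,\mu_t)+w$, and $\|Y\|$ and $\int\psi(w)\dd\lambda$ are bounded on $\Omega$.

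Let $(X^k,w^k)$ equal $(X,u)$ on $\{\|X\|\le k\}$ and $(Y,w)$ elsewhere. Let $\mu^k_t$ be the law of $X^k(t)$, and put
\[
u^k(t)=w^k(t)+F(X^k(t),\mu_t)-F(X^k(t),\mu^k_t).
\]
Then $\dot X^k=F(X^k,\mu^k_t)+u^k$, and $u^k$ is $U$-valued by \eqref{eq:compat}.

For each $\omega$ we have $(X^k,w^k)=(X,u)$ for large $k$. Since $\|X^k\|\le C+\|X\|$, it follows that
\[
\sup_tW_1(\mu^k_t,\mu_t)\le\E\|X^k-X\|\to0.
\]
Hence all the measures $\mu^k_t$ and $\mu_t$ lie in one compact set $\cK\subset\cP_1$. By continuity of $F$, $\psi$ and $L$, we have $u^k\to u$, $\psi(u^k)\to\psi(u)$ and $L(X^k,\mu^k_t)\to L(X,\mu_t)$ pointwise. Moreover, with $C$ independent of $k$,
\[
\psi(u^k)\le C\big(1+\psi(u)+\psi(w)+\phi(\|X\|)\big),\qquad
L(X^k,\mu^k_t)\le C\big(1+\phi(\|X\|)+L(X,\mu_t)\big).
\]
The first bound follows from $|u^k-w^k|\le C(1+\|X\|)$, \eqref{eq:key} with $\delta=1$, and \eqref{eq:doubling}. The second is \eqref{eq:L} on $\{\|X\|\le k\}$. Elsewhere it holds because $(Y(t),\mu_t^k)$ stays in a compact set.

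Both right-hand sides are integrable on $[0,T]\times\Omega$. Also $|u^k|\le\psi(u^k)+C_1$ and $\phi(|X^k(0)|)\le C+\phi(\|X\|)$. Dominated convergence now gives \eqref{eq:approx}.
\end{proof}

\begin{proposition}[Sampling]\label{prop:sample}
Let $(X,u)$ be a bounded random trajectory inducing $(\mu,\nu)$.
\begin{enumerate}
\item[(a)] There are $(\xx^N,\uu^N)\in\sA^N$, whose initial positions are values of $X(0)$, that satisfy \eqref{eq:conv}, \eqref{eq:moment} and $\limsup_N\cE^N(\xx^N,\uu^N)\le J(X,u)$.
\item[(b)] Let $U=\R^d$. If the components of $\yy^N\in(\R^d)^N$ lie in a fixed compact set and $\mu[\yy^N]\to\mu_0$ in $\cP_1$, then $\limsup_NV^N(\yy^N)\le J(X,u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textsc{Step 1} (The samples). Let $(X_i,u_i)$, $i\ge1$, be independent copies of $(X,u)$. Almost surely, as $N\to\infty$,
\begin{gather}
\sup_tW_1\big(\av{\delta_{X_i(t)}},\mu_t\big)\to0,\label{eq:S1}\\
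\int\av{\psi(u_i)}\dd\lambda\to\E\int\psi(u)\dd\lambda,\label{eq:S2}\\
\int\av{\xi(t,X_i)\cdot u_i}\dd\lambda\to\int\xi\cdot\mathrm d\nu\qquad\text{for all }\xi\in C_0([0,T]\times\R^d;U).\label{eq:S3}
\end{gather}
Indeed, $X$ takes values in a closed ball of $\Gamma$. By (P4) and (P3), $\av{\delta_{X_i}}$ converges to the law of $X$ in the distance $W_1$ on that ball. This gives \eqref{eq:S1}, since the evaluation maps are $1$-Lipschitz. The law of large numbers gives \eqref{eq:S2}, and \eqref{eq:S3} for $\xi$ in a countable dense set. The latter extends to all $\xi$ because $\int\av{|u_i|}\dd\lambda$ is bounded, by \eqref{eq:S2} and \eqref{eq:super}. We fix one realization with these three properties.

\smallskip
\textsc{Step 2} (The competitors). In case (a) put $a_i^N=0$. In case (b) put $a^N_i=y_i^N-X_i(0)$, after ordering the points $y_i^N$ optimally as in (P1); this does not change $V^N(\yy^N)$. In both cases the $a_i^N$ are uniformly bounded and, by \eqref{eq:S1}, $\av{|a_i^N|}\to0$. Define
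\[
x_i^N=X_i+a_i^N,\qquad\mu^N=\mu[\xx^N],\qquad
e_i^N=F(X_i,\mu_t)-F^N(x_i^N,\mu^N_t),\qquad u_i^N=u_i+e_i^N.
\]
Since $\dot x_i^N=\dot X_i$, the pair $(\xx^N,\uu^N)$ solves \eqref{eq:state}. The controls are $U$-valued, by \eqref{eq:compat} in case (a) and trivially in case (b).

All values of $X$ and of the $x_i^N$ lie in one closed ball $B$, so $|e_i^N|\le M$ for a constant $M>0$. By \eqref{eq:S1}, $\mu^N\to\mu$ in $C([0,T];\cP_1)$. For every $\eps>0$, the uniform continuity of $F(x,\mu_t)$ on $[0,T]\times B$ and Lemma~\ref{lem:unif} give $|e_i^N(t)|\le\eps+C(\eps)|a_i^N|+o(1)$, uniformly in $i$ and $t$. Therefore
\[
\eta_N:=\int\av{|e_i^N|}\dd\lambda\to0.
\]

\smallskip
\textsc{Step 3} (The cost). The running costs converge to $\E\int L(X,\mu_t)\dd\lambda$, by \eqref{eq:unif} with $\chi=1$ on $[0,T]\times B$. By convexity, $\phi(r/\delta)\le r\,\phi(M/\delta)/M$ for $0\le r\le M$. Hence \eqref{eq:key} yields
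\[
\int\av{\psi(u_i^N)}\dd\lambda\le(1+C\delta)\int\av{\psi(u_i)}\dd\lambda+C\delta\Big(1+\frac{\phi(M/\delta)}M\,\eta_N\Big).
\]
Let $N\to\infty$, using \eqref{eq:S2}, and then let $\delta\to0$. We obtain $\limsup_N\cE^N(\xx^N,\uu^N)\le J(X,u)$, which proves (b).

In case (a), $\int\xi\cdot\mathrm d\nu[\xx^N,\uu^N]$ differs from the left-hand side of \eqref{eq:S3} by at most $\eta_N\sup|\xi|$. Thus $\nu[\xx^N,\uu^N]\wto\nu$. Finally, \eqref{eq:moment} holds because $\mu_0^N\to\mu_0$ weakly in $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
\textbf{The $\liminf$ inequality.} Write $\mu^N=\mu[\xx^N]$ and $\nu^N=\nu[\xx^N,\uu^N]$. The density of $\nu^N$ with respect to $\tilde\mu^N$ at $(t,x)$ is the mean of the $u_i^N(t)$ over the indices with $x_i^N(t)=x$. By Jensen's inequality and $L^N\ge0$, every $\chi\in C_c([0,T]\times\R^d)$ with $0\le\chi\le1$ satisfies
\[
\cE^N(\xx^N,\uu^N)\ge\int\chi\,L^N(x,\mu_t^N)\dd\tilde\mu^N+\Psi(\nu^N|\tilde\mu^N).
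\]
Apply \eqref{eq:unif} and Theorem~\ref{thm:lsc}, and then let $\chi\uparrow1$.

\smallskip
\textbf{The $\limsup$ inequality.} Apply Proposition~\ref{prop:sample}(a) to each trajectory $(X^k,u^k)$ of Proposition~\ref{prop:trunc}. This gives pairs $(\xx^{k,N},\uu^{k,N})\in\sA^N$ with initial positions in $\supp\mu_0$. Let $\mu^{k,N},\nu^{k,N}$ be their measures, let $(\xi_j)_{j\ge1}$ be dense in $C_0([0,T]\times\R^d;U)$, and set
\begin{align*}
\Delta_{k,N}={}&\sup_tW_1(\mu^{k,N}_t,\mu_t)+\sum_j2^{-j}\min\Big\{1,\Big|\int\xi_j\cdot\mathrm d(\nu^{k,N}-\nu)\Big|\Big\}\\
&+\Big|\int\phi(|x|)\dd(\mu_0^{k,N}-\mu_0)\Big|+\big(\cE^N(\xx^{k,N},\uu^{k,N})-\cE(\mu,\nu)\big)_+.
\end{align*}
The two propositions give $\lim_k\limsup_N\Delta_{k,N}=0$. A diagonal choice $k=k(N)$ therefore satisfies $\Delta_{k(N),N}\to0$. Along it the costs are bounded, and so are the total variations of the control measures, by \eqref{eq:super}. Convergence against the $\xi_j$ thus implies weak$^*$ convergence, and the diagonal sequence has all the required properties.
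\end{proof}

\begin{remark}[What holds without \eqref{eq:L}]\label{rem:sharp}
Let $(\mu,\nu)\in\sA$ with $\int\phi(|x|)\dd\mu_0<\infty$. Call this pair \emph{approximable} if there are bounded random trajectories with $X^k(0)\in\supp\mu_0$ that satisfy \eqref{eq:approx}. Under the assumptions of \cite{FLOS} alone, \emph{the conclusion of the $\Gamma$-$\limsup$ inequality holds at $(\mu,\nu)$ for all admissible sequences $F^N,L^N$ if and only if $(\mu,\nu)$ is approximable.}

Sufficiency is what we have just proved. For necessity, take for $F^N,L^N$ the restrictions of $F,L$. Each element of a recovery sequence is then a bounded random trajectory on $\{1,\dots,N\}$ with the uniform probability, and $J=\cE^N$. These costs converge to $\cE(\mu,\nu)$ by the two inequalities, so \eqref{eq:approx} holds.

In particular, \eqref{eq:L} is not needed when all the $\mu_t$ are supported in one ball. In that case the trajectory of Lemma~\ref{lem:lift} is itself bounded outside a null set.
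\end{remark}

\subsection{Convergence of minima}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Write $\mu^N=\mu[\xx^N]$ and $\nu^N=\nu[\xx^N,\uu^N]$. The measures $\mu_0^N$ form a relatively compact subset of $\cP_1$. By \eqref{eq:tail} and (P2), so do all the measures $\mu_t^N$. By \eqref{eq:equi} the curves $\mu^N$ are equicontinuous, and the Arzel\`a--Ascoli theorem gives a subsequence converging uniformly to a curve $\mu$. Inequality \eqref{eq:equi} passes to the limit and shows that $\mu$ is absolutely continuous. By \eqref{eq:super} the $\nu^N$ have bounded total variation, so a further subsequence converges weakly$^*$ to some $\nu\in\cM$.

For $\zeta\in C_c^\infty((0,T)\times\R^d)$, integrating $\frac{\mathrm d}{\mathrm dt}\av{\zeta(t,x_i^N(t))}$ over $[0,T]$ gives
\[
\int\big(\partial_t\zeta+\nabla\zeta\cdot F^N(x,\mu^N_t)\big)\dd\tilde\mu^N+\int\nabla\zeta\cdot\mathrm d\nu^N=0.
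\]
By \eqref{eq:unif}, this converges to \eqref{eq:vlasov}.
\end{proof}

If the costs are bounded by $S$, then \eqref{eq:super} also gives $|\nu^N|(\{|x|>R\})\le\eps S+C_\eps\tilde\mu^N(\{|x|>R\})$. The control measures in Theorem~\ref{thm:compact} and in the recovery sequence are therefore tight, and they converge against all bounded continuous functions.

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
Let $\mu[\xx_0^N]\to\mu_0$ in $\cP_1$, and let $(\xx^N,\uu^N)\in P^N(\xx_0^N)$; such pairs exist by Proposition~\ref{prop:exist}. Theorem~\ref{thm:compact} and the $\liminf$ inequality hold along subsequences, with the same proofs. So if $V^N(\xx_0^N)\to\ell<\infty$ along a subsequence, that subsequence has limit points. Each of them belongs to $\sA(\mu_0)$ and has cost at most $\ell$. This proves claim 2, and it shows that
\begin{equation}\label{eq:lower}
\liminf_NV^N(\xx_0^N)\ge V(\mu_0).
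\end{equation}

For claim 1, take a minimizing sequence in $\sA(\mu_0)$ and a recovery sequence for each of its terms. A diagonal choice gives initial data with $\mu[\xx_0^N]\to\mu_0$, \eqref{eq:moment} and $\limsup_NV^N(\xx_0^N)\le V(\mu_0)$. Now use \eqref{eq:lower}.

In claim 3 the measure $\mu_0$ has compact support. Weak convergence in a compact set implies convergence in $\cP_1$ and \eqref{eq:moment}. Given $(\mu,\nu)\in\sA(\mu_0)$, take the trajectories of Proposition~\ref{prop:trunc} with $\mu_0^k=\mu_0$. Proposition~\ref{prop:sample}(b) gives $\limsup_NV^N(\xx_0^N)\le J(X^k,u^k)$ for every $k$. Let $k\to\infty$, take the infimum over $(\mu,\nu)$, and use \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Here $U=\R^d$ and $\mu_0$ has compact support. The set $\sA(\mu_0)$ contains the constant curve with control $v=-F(\cdot,\mu_0)$, so Theorem~\ref{thm:minima} applies. Claim 3 gives the convergence of the minima. By Theorem~\ref{thm:compact}, every weak accumulation point of the minimizers is a limit point in the sense of \eqref{eq:conv}. It is therefore optimal by claim 2.
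\end{proof}

\end{document}
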